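\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{A necessary and sufficient condition for the attraction of maxima of randomly time-changed L\'evy particles}
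\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary max-infinitely divisible processes $Z^\alpha$ that Scheffel obtained by time-changing L\'evy particles with a mass function $\alpha$. He showed that $Z^\alpha$ is attracted to the L\'evy--Brown--Resnick process $Z^1$ if $\alpha$ is continuous, bounded away from $0$ and $\infty$, and tends to $1$. His convergence is functional only for Brownian particles. For every driving L\'evy process, we determine exactly which positive, locally integrable $\alpha$ give a stationary process in the max-domain of attraction of $Z^1$. The criterion for attraction is that $\alpha$ tends to $1$ locally in a norm built from the characteristic exponent. It is equivalent to convergence of the bivariate distributions with centering $\log n$, to convergence in the Skorokhod $J_1$ topology with this centering, and to $J_1$ convergence under some affine normalization. In particular, functional convergence holds in the presence of jumps. Convergence of the margins is sufficient for all $\alpha$ if and only if points are not essentially polar for the L\'evy process.
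\end{abstract}

\section{Introduction}

\subsection{Background and literature review}
Let $(L_t)_{t\ge0}$ be a L\'evy process with $\EE[e^{L_1}]=1$. Start independent copies of it at the points $U^{(i)}$ of a Poisson point process (PPP) with intensity $e^{-x}\dd x$. The position of the highest particle,
\[
 \zeta_L(t)=\max_{i}\big(U^{(i)}+L^{(i)}_t\big),\qquad t\ge0,
\]
is a stationary max-stable process, known as a L\'evy--Brown--Resnick process. The Brownian case is due to Brown and Resnick \cite{BR} and the general case to Stoev \cite{Stoev}. Engelke and Kabluchko \cite{EK} gave a two-sided construction and obtained such processes as limits of maxima of L\'evy and Ornstein--Uhlenbeck processes. Stationarity is an instance of Brown's theorem \cite{Brown} on Poisson systems of Markovian particles.

Scheffel \cite{Sch} lets a particle at position $x$ run at speed $1/\alpha(x)$ and replaces the intensity by $\alpha(x)e^{-x}\dd x$. The highest particle then defines a max-infinitely divisible (max-id) process $Z^\alpha$, with $Z^1=\zeta_L$. Let $M_n$ be the pointwise maximum of $n$ independent copies of $Z^\alpha$. Under the hypothesis
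\begin{equation}\label{eq:old}
 \alpha\text{ is continuous},\qquad 0<\inf\alpha\le\sup\alpha<\infty,\qquad \lim_{x\to\infty}\alpha(x)=1,
\end{equation}
he proves that $Z^\alpha$ is stationary. His main result \cite[Theorem~5.3]{Sch} places $Z^\alpha$ in the max-domain of attraction (MDA) of $\zeta_L$: one has $M_n-\log n\to\zeta_L$ in finite-dimensional distributions (f.d.d.), and in Skorokhod space if $L$ is continuous.

The functional theory for continuous limits goes back to de Haan and Lin \cite{dHL}. Jumps need care, since regular variation in Skorokhod space does not by itself imply convergence of maxima; Gentric \cite{Gentric} gives a counterexample and a sufficient condition. For $Z^\alpha$, it is suggested in \cite[Remark~5.4]{Sch} that functional convergence requires a continuous limit.

\subsection{Motivation and contribution of this work}
We decide which of the processes $Z^\alpha$ belong to the MDA of $\zeta_L$. We allow every positive, locally integrable $\alpha$ for which $Z^\alpha$ is finite and stationary. These $\alpha$ are identified in Theorem~\ref{thm:stat}. Let $\psi$ be the characteristic exponent of $L$, and for $f\in L^1(\RR)$ put
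\begin{equation}\label{eq:norm}
 \En(f)=\frac1\pi\int_\RR|\widehat f(\xi)|^2\,\Re\frac1{1+\psi(\xi)}\dd\xi,
 \qquad
 \|f\|_L=\inf_{g\in L^1(\RR)}\Big\{\|g\|_1+\En(f-g)^{1/2}\Big\}.
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that $M_n-\log n\to\zeta_L$ if and only if
\begin{equation}\tag{E}\label{E}
 \lim_{u\to\infty}\big\|(\alpha-1)\ind_{[u,u+1]}\big\|_L=0.
\end{equation}
It does not matter whether convergence is understood in bivariate distributions, in f.d.d.\ or in the $J_1$ topology. Moreover, if $(M_n-b_n)/a_n\to\zeta_L$ in the $J_1$ topology for any constants, then $a_n\to1$ and $b_n-\log n\to0$. Thus \eqref{E} describes the whole functional MDA within this class.

Since \eqref{eq:old} implies \eqref{E}, the convergence in \cite{Sch} is functional for every $L$, contrary to the suggestion quoted above. Corollary~\ref{cor} makes \eqref{E} explicit in three cases, none of which can be enlarged. For the classical Brown--Resnick process, for instance, \eqref{E} only asks that $\int_u^\infty\alpha(x)e^{-x}\dd x\sim e^{-u}$. We do not characterize f.d.d.\ convergence under normalizations other than $\log n$. Example~\ref{ex} shows that it is a strictly weaker property.

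Several of our tools have precedents. The form $\En$ is, up to a constant, the classical energy of a L\'evy process \cite[Chapter~II]{Bertoin}. For symmetric Markov processes, convergence in energy has been related to convergence of additive functionals by Nishimori et al.\ \cite{NTTU} and Ooi \cite{Ooi}; see \cite{OTU} for measures of infinite energy. Theorem~\ref{thm:clock} is a result of this kind for convergence in measure, without symmetry. The fact that weak convergence of speed measures controls time changes of Brownian motion goes back to Stone \cite{Stone}. Lemmas~\ref{lem:inv} and~\ref{lem:flux} express the known compatibility of Kuznetsov measures with time change (see \cite{Kaspi}, and \cite{BDS} for L\'evy processes), and we prove them directly. The main additional step is to recover the clocks of the particles from the bivariate laws of $M_n$. For this we use an exponential change of measure and strict convexity.

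\subsection{Structure of this work}
Section~\ref{sec:systems} sets up the particle systems. Section~\ref{sec:clocks} relates the norm \eqref{eq:norm} to convergence of random clocks. Section~\ref{sec:maxid} studies exceedances and settles existence and stationarity of $Z^\alpha$. The main theorem and its consequences are in Section~\ref{sec:mda}.

\subsection{Notation}
We write $\EE[e^{i\xi L_t}]=e^{-t\psi(\xi)}$ and $\widehat f(\xi)=\int e^{-i\xi x}f(x)\dd x$. The space of real c\`adl\`ag functions on $[0,\infty)$ with the $J_1$ topology is $\DD$. The space $\overline\DD$ consists of all $w:[0,\infty)\to[-\infty,\infty)$ with $e^w\in\DD$, with the topology induced by $w\mapsto e^w$. It contains $\DD$ as a topological subspace. An empty maximum is $-\infty$, and $\mathrm{id}$ is the identity on $[0,\infty)$. For a measure $\QQ$, we write $\QQ[F;B]=\int_BF\dd\QQ$.

\section{Stationary particle systems}\label{sec:systems}

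We first recall the two-sided L\'evy particle, and then use it to identify the law of a time-changed particle. The following assumption holds throughout.

\begin{assumption}[L\'evy process]\label{asu}
The L\'evy process $L$ is not identically zero and satisfies $\EE[e^{L_1}]=1$.
\end{assumption}

By the strict Jensen inequality,
\begin{equation}\label{eq:kappa}
 \EE[e^{L_t/2}]=e^{-\kappa t}\qquad\text{for some }\kappa>0.
\end{equation}
The positive martingale $e^{L_t}$ therefore tends to $0$ in probability, and hence almost surely. Thus $L_t\to-\infty$, and $S:=\sup_{t\ge0}L_t$ is finite.

Let $L^-$ be an independent L\'evy process with $\EE[g(L^-_t)]=\EE[e^{L_t}g(-L_t)]$ for Borel $g\ge0$. It also satisfies Assumption~\ref{asu}. Put
\[
 Y_s=x+L_s\quad(s\ge0),\qquad Y_s=x+L^-_{(-s)-}\quad(s<0),\qquad \QQ=e^{-x}\dd x\otimes\PP.
\]
The transition kernels of $L$ and $L^-$ are in duality with respect to $e^{-x}\dd x$. Consequently, the law of $(Y_s)_{s\in\RR}$ under $\QQ$ is invariant under all time shifts; see \cite[Sections~1.2--1.3]{EK}.

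\begin{definition}[Mass function and random clock]
A \emph{mass function} is a locally integrable Borel function $\alpha:\RR\to(0,\infty)$. With the conventions $\inf\emptyset=\infty$ and $L_\infty=-\infty$, set
\[
 A_x(t)=\int_0^t\alpha(x+L_s)\dd s,\qquad T_x(t)=\inf\{s:A_x(s)>t\},\qquad X_t(x)=x+L_{T_x(t)}.
\]
Further, set $\mu(\mathrm dx)=\alpha(x)e^{-x}\dd x$, $\overline\mu(u)=\mu((u,\infty))$ and $\QQ^\alpha=\mu\otimes\PP$.
\end{definition}

Under $\QQ$ and $\QQ^\alpha$ we omit the starting point $x=Y_0$. For every path of $L$ and bounded interval $K$ we have $\int_KA_x(t)\dd x<\infty$. So, outside a $\QQ$-null set that we ignore, $A$ is finite, continuous and strictly increasing. Then $X\in\overline\DD$ and $X_t\to-\infty$. By the strong Markov property of $L$ at $T(t)$, the process $X$ is Markov, with $-\infty$ as an absorbing state.

Start independent copies of $X$ at the points of a PPP with intensity $\mu$, and let $Z^\alpha_t$ be the supremum of their positions at time $t$. The paths form a PPP with intensity $\QQ^\alpha[X\in\cdot\,]$. In particular, for Borel $B\subset\overline\DD$,
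\begin{equation}\label{eq:void}
 \PP[\text{no path lies in }B]=\exp(-\QQ^\alpha[X\in B]).
\end{equation}

\begin{definition}[Admissibility]
A mass function is \emph{admissible} if $\overline\mu(0)<\infty$ and, for almost every $x$,
\[
 A^-_x:=\int_0^\infty\alpha(x+L^-_s)\dd s=\infty\qquad\text{almost surely}.
\]
\end{definition}

The second requirement holds whenever $\liminf_{x\to-\infty}\alpha(x)>0$, because $L^-_s\to-\infty$.

\begin{lemma}[Invariant measure]\label{lem:inv}
Let $\alpha$ be a mass function and $B\subset\RR$ a Borel set. For almost every $t>0$,
\begin{equation}\label{eq:inv}
 \QQ^\alpha[X_t\in B]=\int_B\PP[A^-_x>t]\,\mu(\mathrm dx).
\end{equation}
If $\alpha$ is admissible, then $\QQ^\alpha[X_t\in B]=\mu(B)$ for every $t\ge0$.
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be Borel. Substituting $t=A(s)$ and then shifting time by $s$ gives
\begin{align*}
 \int_0^\infty\phi(t)\QQ^\alpha[X_t\in B]\dd t
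 &=\int_0^\infty\QQ\big[\alpha(Y_0)\phi(A(s))\alpha(Y_s);Y_s\in B\big]\dd s\\
 &=\QQ\Big[\alpha(Y_0)\int_0^\infty\alpha(Y_{-s})\,\phi\Big(\int_{-s}^0\alpha(Y_r)\dd r\Big)\dd s;Y_0\in B\Big]\\
 &=\int_B\EE\Big[\int_0^{A_x^-}\phi(t)\dd t\Big]\mu(\mathrm dx).
\end{align*}
This proves \eqref{eq:inv}. If $\alpha$ is admissible, take $B=(u,\infty)$ with $u$ rational. It follows that, for almost every $t$, the transition kernel of $X$ at time $t$ preserves $\mu$ on $\RR$. Every positive number is a sum of two such times, so the Markov property extends this to all $t$.
\end{proof}

\section{Convergence of random clocks}\label{sec:clocks}

The main result of this section is Theorem~\ref{thm:clock}, which shows that $\|\cdot\|_L$ detects exactly when a time change disappears in the limit. We begin with two properties of this norm. Note that it is translation invariant, satisfies the triangle inequality, and is bounded by both $\|f\|_1$ and $\En(f)^{1/2}$.

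Let $\sigma$ be an exponential time of mean one, independent of $L$, and write
\[
 I_tf(x)=\int_0^tf(x+L_s)\dd s,\qquad Rf(x)=\EE[I_\sigma f(x)].
\]
We use the standard facts that $\Re\psi\ge0$, that $|\psi|^{1/2}$ is even and subadditive, and that $|\psi(\xi)|=O(1+\xi^2)$.

\begin{lemma}[Energy]\label{lem:energy}
Let $f\in L^1(\RR)$.
\begin{enumerate}
\item We have $\EE\|I_\sigma f\|_1\le\|f\|_1$, with equality if $f\ge0$, and $\EE\|I_\sigma f\|_2^2=\En(f)$.
\item If $f$ vanishes outside an interval of length one, then $|\widehat f(\xi)|\le C(1+|\psi(\xi)|)\|f\|_L$ for all $\xi$, where $C$ depends only on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows from Tonelli's theorem. The Fourier transform of $I_\sigma f$ is $\widehat f(\xi)\int_0^\sigma e^{i\xi L_s}\dd s$, and
\[
 \EE\Big|\int_0^\sigma e^{i\xi L_s}\dd s\Big|^2
 =2\Re\int_0^\infty\!\!\int_s^\infty e^{-r}e^{-(r-s)\psi(\xi)}\dd r\dd s=2\Re\frac1{1+\psi(\xi)}.
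\]
Plancherel's theorem gives the second claim, both sides being possibly infinite.

(ii) We may take the interval to be $[0,1]$. Fix a smooth, compactly supported $\chi:\RR\to[0,1]$ equal to $1$ there. If $f=g+h$ with $g,h\in L^1(\RR)$, then $f=\chi g+\chi h$. Since $\Re(1+\psi)^{-1}\ge(1+|\psi|)^{-2}$, the Cauchy--Schwarz inequality yields
\[
 |\widehat f(\xi)|\le\|g\|_1+\En(h)^{1/2}\Big(\int|\widehat\chi(\xi-\eta)|^2(1+|\psi(\eta)|)^2\dd\eta\Big)^{1/2}.
\]
Now use $1+|\psi(\eta)|\le2(1+|\psi(\xi)|)(1+|\psi(\xi-\eta)|)$ and the rapid decay of $\widehat\chi$.
\end{proof}

\begin{definition}[Convergence of clocks]
Let $(\alpha_n)$ be mass functions, let $A^n_x$ be the corresponding functionals, and put
\[
 p_n(x;t,\eps)=\PP\Big[\sup_{s\le t}|A^n_x(s)-s|>\eps\Big].
\]
We say that \emph{the clocks converge} if $\int_Kp_n(x;t,\eps)\dd x\to0$ for all $t,\eps>0$ and all bounded intervals $K$.
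\end{definition}

\begin{remark}\label{rem:sub}
Equivalently, every subsequence has a further subsequence along which $A^n_x\to\mathrm{id}$ locally uniformly, $\mathrm dx\otimes\PP$-almost everywhere. It suffices that, for an independent exponential time $\sigma'$ of any rate, $A^n_x(\sigma')\to\sigma'$ in $\ind_K\mathrm dx\otimes\PP$-measure for every bounded $K$. Indeed, along a further subsequence we then have, almost everywhere, $A^n_x(t)\to t$ for almost all $t$. Monotonicity makes this convergence locally uniform.
\end{remark}

\begin{theorem}[Criterion for convergence of clocks]\label{thm:clock}
Let $(\alpha_n)$ be mass functions with $\alpha_n(x)\dd x\to\mathrm dx$ vaguely. The clocks converge if and only if
\begin{equation}\label{eq:normconv}
 \|(\alpha_n-1)\ind_{[j,j+1]}\|_L\to0\qquad\text{for every }j\in\mathbb Z.
\end{equation}
In that case, for all $t,\eps>0$ and all bounded intervals $K$,
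\begin{equation}\label{eq:palm}
 \int_Kp_n(x;t,\eps)\,\alpha_n(x)\dd x\to0.
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{eq:normconv} and fix $N\in\NN$. Then $(\alpha_n-1)\ind_{[-N,N]}=g_n+h_n$ with $\|g_n\|_1\to0$ and $\En(h_n)\to0$. By Lemma~\ref{lem:energy}(i), $I_\sigma(g_n+h_n)\to0$ in $\mathrm dx\otimes\PP$-measure. This quantity equals $A^n_x(\sigma)-\sigma$ unless $\sup_{s\le\sigma}|x+L_s|>N$. Letting $N\to\infty$ and using Remark~\ref{rem:sub}, we see that the clocks converge.

Conversely, assume that the clocks converge. By passing to subsequences, we may suppose that $A^n_x\to\mathrm{id}$ locally uniformly, almost everywhere. Fix a bounded interval $K$, and put $f_n=\alpha_n\ind_K$ and $f=\ind_K$.

\smallskip\noindent\textbf{Step 1: convergence in $L^1$.}
For $\mathrm dx\otimes\PP$-almost every $(x,\omega)$, the function $s\mapsto\ind_K(x+L_s)$ is continuous at almost every $s$. This is because $x+L$ has countably many jumps and, for almost every $x$, spends no time at the endpoints of $K$. Hence, almost everywhere and for all $t$,
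\[
 I_tf_n(x)=\int_0^t\ind_K(x+L_s)\dd A^n_x(s)\to I_tf(x).
\]
The integrals of $I_1f_n$ and $I_\sigma f_n$ both equal $\|f_n\|_1$, which tends to $\|f\|_1$. By Scheff\'e's lemma,
\begin{equation}\label{eq:L1}
 I_1f_n\to I_1f\quad\text{and}\quad I_\sigma f_n\to I_\sigma f\qquad\text{in }L^1(\mathrm dx\otimes\PP).
\end{equation}

\smallskip\noindent\textbf{Step 2: proof of \eqref{eq:palm}.}
Translation invariance and the Markov property at time $r$ give
\begin{align*}
 \int f_n(x)p_n(x;t,\eps)\dd x
 &=\int\EE\Big[\int_0^1f_n(x+L_r)\,p_n(x+L_r;t,\eps)\dd r\Big]\dd x\\
 &\le\int\EE\Big[I_1f_n(x);\ \sup_{s\le t+1}|A^n_x(s)-s|>\eps/2\Big]\dd x.
\end{align*}
This tends to $0$ by \eqref{eq:L1} and dominated convergence.

\smallskip\noindent\textbf{Step 3: truncation.}
Let $G_n=\{y:p_n(y;2,1)\le1/4\}$ and $h_n=f_n\ind_{G_n}$. By \eqref{eq:palm}, $\|f_n-h_n\|_1\to0$. For $y\in G_n$,
\[
 \PP[I_\sigma h_n(y)\le3]\ge\PP[A^n_y(2)\le3,\ \sigma\le2]\ge\tfrac34-e^{-2}\ge\tfrac12.
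\]
For every $x$ and every path,
\[
 \int_0^\sigma h_n(x+L_s)\,\ind\Big\{\int_s^\sigma h_n(x+L_r)\dd r\le3\Big\}\dd s\le3.
\]
Take expectations, using the Markov property at time $s$ and the lack of memory of $\sigma$. This gives $\frac12Rh_n(x)\le3$ for every $x$. The same two properties give Kac's moment formula, and hence
\[
 \EE[(I_\sigma h_n(x))^3]=6R\big(h_nR(h_nRh_n)\big)(x)\le216\,Rh_n(x).
\]
So $I_\sigma h_n$ is bounded in $L^3(\mathrm dx\otimes\PP)$. Since $Rf\le1$, also $I_\sigma f\in L^3$. By \eqref{eq:L1} and Lemma~\ref{lem:energy}(i), $I_\sigma(h_n-f)\to0$ in $L^1$, and therefore in $L^2$. This means that $\En(h_n-f)\to0$, and so
\[
 \|f_n-f\|_L\le\|f_n-h_n\|_1+\En(h_n-f)^{1/2}\to0.\qedhere
\]
\end{proof}

\section{Stationary max-id processes}\label{sec:maxid}

Without a lower bound on $\alpha$, particles can move arbitrarily fast. The next lemma bounds their exceedances nevertheless. It combines a standard first-passage argument, as in \cite{Willekens}, with an occupation time measured on both time scales. We then count the particles that leave a level for good, and conclude with Theorem~\ref{thm:stat}, which extends \cite[Theorem~4.3]{Sch}.

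Fix $v>0$ with $\PP[\inf_{s\le1}L_s>-v]\ge1/2$. For $t\ge0$ and $u\in\RR$, put
\begin{equation}\label{eq:J}
 J_{t,u}=\int_0^{t+1}\ind\{X_s>u-v\}\dd s+\int_0^{T(t+1)}\ind\{Y_s>u-v\}\dd s.
\end{equation}

\begin{lemma}[Bound on exceedances]\label{lem:exc}
Let $\alpha$ be admissible. For every Borel set $B\subset\RR$,
\[
 \QQ^\alpha\Big[Y_0\in B,\ \sup_{[0,t]}X>u\Big]\le2\,\QQ^\alpha[J_{t,u};Y_0\in B].
\]
Moreover, $\QQ^\alpha[J_{t,u}]=(t+1)\big(\overline\mu(u-v)+e^{v-u}\big)<\infty$.
\end{lemma}

\begin{proof}
Let $\tau=\inf\{s\ge0:Y_s>u\}$. If $\sup_{[0,t]}X>u$, then $\tau<\infty$, $A(\tau)\le t$ and $Y_\tau\ge u$. Given the past at $\tau$, with probability at least $1/2$ the path $Y$ stays above $u-v$ on $[\tau,\tau+1]$. Suppose that it does, and that $A(\tau)\le t$. If $A(\tau+1)\le t+1$, the second integral in \eqref{eq:J} is at least $1$. Otherwise $T$ maps $[t,t+1]$ into $[\tau,\tau+1]$, and the first integral is at least $1$. This proves the inequality.

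By substitution, $J_{t,u}=\int_0^{t+1}\ind\{X_s>u-v\}(1+1/\alpha(X_s))\dd s$. The formula for its integral now follows from Lemma~\ref{lem:inv}.
\end{proof}

\begin{lemma}[Rate of last exits]\label{lem:flux}
Let $q(z)=\PP[S\le z]$ for $z\in(-\infty,\infty]$. There is a constant $\Theta\in(0,\infty)$, depending only on $L$, such that for all admissible $\alpha$ and all $u\in\RR$,
\[
 \QQ^\alpha\Big[q(u-X_1);\ \sup_{[0,1]}X>u\Big]=\Theta e^{-u}.
\]
\end{lemma}

\begin{proof}
By the Markov property, the left side is the $\QQ^\alpha$-measure of
\[
 F=\Big\{\sup_{[0,1]}X>u\ge\sup_{[1,\infty)}X\Big\}.
\]
Let $\ell=\sup\{s\in\RR:Y_s>u\}\in[-\infty,\infty)$. Right-continuity of $Y$ gives
\[
 \{\ell>0,\ A(\ell)<1\}\subset F\subset\{\ell>0,\ A(\ell)\le1\}.
\]
On the larger set, insert the factor $1=\int_\RR\ind\{0<\ell+r\le1\}\dd r$. For each $r$, replace $Y$ by $Y_{r+\cdot}$, which replaces $\ell$ by $\ell-r$. We obtain
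\[
 \QQ^\alpha[\ell>0,\ A(\ell)\le1]
 =\QQ\Big[\int_{-\infty}^\ell\alpha(Y_r)\,\ind\Big\{\int_r^\ell\alpha(Y_s)\dd s\le1\Big\}\dd r;\ 0<\ell\le1\Big].
\]
By admissibility $\int_{-\infty}^0\alpha(Y_s)\dd s=\infty$, so the integral over $r$ equals $1$. The same calculation applies to the smaller set. Hence $\QQ^\alpha[F]=\QQ[0<\ell\le1]$, which does not depend on $\alpha$. A spatial shift shows that it has the form $\Theta e^{-u}$.

Lemma~\ref{lem:exc} with $\alpha\equiv1$ gives $\Theta<\infty$. If $\Theta$ were $0$, shift invariance would give $\QQ[\ell\in\RR]=0$. This is false, since $\ell$ is finite on $\{Y_0>u\}$.
\end{proof}

\begin{theorem}[Existence and stationarity]\label{thm:stat}
Let $\alpha$ be a mass function. Then $Z^\alpha$ is real-valued and stationary if and only if $\alpha$ is admissible. In that case, on each compact time interval $Z^\alpha$ is almost surely the maximum of finitely many particles, and $Z^\alpha\in\DD$.
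\end{theorem}

\begin{proof}
Suppose that $Z^\alpha$ is real-valued and stationary. By \eqref{eq:void}, $\overline\mu(u)$ is finite for some $u$, and hence for all $u$. Also $\QQ^\alpha[X_t>u]=\overline\mu(u)$ for all $t$ and $u$. Then \eqref{eq:inv} forces $A^-_x=\infty$ almost surely for almost every $x$.

Now let $\alpha$ be admissible. Since $-\infty$ is absorbing, Lemma~\ref{lem:inv} and the Markov property show that $\QQ^\alpha[X_{t_j+h}>x_j\text{ for some }j\le k]$ does not depend on $h\ge0$. By \eqref{eq:void}, $Z^\alpha$ is stationary.

We have $\mu(\RR)=\infty$. Otherwise dominated convergence would give $\overline\mu(0)=\QQ^\alpha[X_t>0]\to0$ as $t\to\infty$. So for each $t$, almost surely some particle is real at time $t$, and its path is bounded below on $[0,t]$. By Lemma~\ref{lem:exc}, each integer level is exceeded on $[0,t]$ by only finitely many particles. The remaining assertions follow.
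\end{proof}

\section{Max-domain of attraction}\label{sec:mda}

In this section we prove the main result, Theorem~\ref{thm:main}, and then compare its criterion with simpler conditions. Recall that $M_n$ is the maximum of $n$ independent copies of $Z^\alpha$. We have $\PP[M_n(0)-\log n\le x]=\exp(-n\overline\mu(x+\log n))$. As $\overline\mu$ is monotone, $M_n(0)-\log n\to\zeta_L(0)$ in distribution if and only if
\begin{equation}\tag{M}\label{M}
 \lim_{u\to\infty}e^u\int_u^\infty\alpha(x)e^{-x}\dd x=1.
\end{equation}

\begin{lemma}[The marginal condition]\label{lem:marg}
Let $\alpha$ be a mass function.
\begin{enumerate}
\item Condition \eqref{M} holds if and only if $\alpha(u+x)\dd x\to\mathrm dx$ vaguely as $u\to\infty$.
\item Condition \eqref{E} implies \eqref{M}.
\item If \eqref{M} holds and the convergence in \eqref{E} holds along $u=\log n$, then \eqref{E} holds.
\end{enumerate}
\end{lemma}

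\begin{proof}
(i) Under \eqref{M}, the tail $e^u\overline\mu(u+z)$ of the measure $\alpha(u+x)e^{-x}\dd x$ tends to $e^{-z}$ for every $z$. This gives vague convergence. Conversely, vague convergence gives $\mu((u,u+1])\sim(1-e^{-1})e^{-u}$. Summing over consecutive intervals yields \eqref{M}.

(ii) By Lemma~\ref{lem:energy}(ii) and L\'evy's continuity theorem, $\alpha(u+x)\ind_{[0,1]}(x)\dd x\to\ind_{[0,1]}(x)\dd x$ weakly. Apply this at $u+j$ for $j\in\mathbb Z$, and use (i).

(iii) For $\log n\le u\le\log(n+1)$, the intervals $[u,u+1]$ and $[\log n,\log n+1]$ differ by two intervals of length at most $1/n$. By (i), the integral of $\alpha+1$ over these tends to $0$. Now use $\|\cdot\|_L\le\|\cdot\|_1$.
\end{proof}

\begin{theorem}[Characterization of the max-domain of attraction]\label{thm:main}
Let $L$ satisfy Assumption~\ref{asu}, and let $\alpha$ be an admissible mass function. The following are equivalent.
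\begin{enumerate}
\item Condition \eqref{E} holds, that is, $\|(\alpha-1)\ind_{[u,u+1]}\|_L\to0$ as $u\to\infty$.
\item $M_n-\log n\to\zeta_L$ weakly in $\DD$.
\item $M_n-\log n\to\zeta_L$ in f.d.d.
\item $(M_n(0)-\log n,\,M_n(t)-\log n)\to(\zeta_L(0),\zeta_L(t))$ in distribution for every $t>0$.
\item There are $a_n>0$ and $b_n\in\RR$ such that $(M_n-b_n)/a_n\to\zeta_L$ weakly in $\DD$.
\end{enumerate}
Any constants as in \textup{(v)} satisfy $a_n\to1$ and $b_n-\log n\to0$.
\end{theorem}

\begin{remark}
Every $\alpha$ satisfying \eqref{eq:old} is admissible and satisfies \eqref{E}, because $\|\cdot\|_L\le\|\cdot\|_1$. So (ii) holds in the setting of \cite{Sch} whether or not $L$ has jumps.
\end{remark}

By Theorem~\ref{thm:stat}, $\zeta_L$ is almost surely continuous at each fixed time. Hence (ii)$\Rightarrow$(iii)$\Rightarrow$(iv), and (ii)$\Rightarrow$(v) is trivial. Three implications remain.

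Put $\alpha_n=\alpha(\log n+\cdot)$, which is admissible, and $\QQ_n=\QQ^{\alpha_n}$. Under $\QQ_n$, the symbols $A$, $T$, $X$ and $J_{t,u}$ refer to $\alpha_n$. Superposing $n$ particle systems and shifting them by $-\log n$ gives the system with mass function $\alpha_n$. Therefore
\begin{equation}\label{eq:super}
 M_n-\log n\overset{d}{=}Z^{\alpha_n}.
\end{equation}

\begin{proof}[\textbf{Proof of (i)$\Rightarrow$(ii)}]
For $c>0$, let $Z^{n,c}$ and $\zeta^c$ be the maxima over those particles of $Z^{\alpha_n}$ and $\zeta_L$, respectively, that start above $-c$.

\smallskip\noindent\textbf{Step 1: particles starting above $-c$.}
By Lemma~\ref{lem:marg}, the finite measures $\alpha_n(x)e^{-x}\dd x$ on $(-c,\infty)$ converge weakly to $e^{-x}\dd x$. Theorem~\ref{thm:clock} gives \eqref{eq:palm}. Consequently, the law of $((Y_s)_{s\ge0},A)$ under $\QQ_n[\,\cdot\mid Y_0>-c]$ converges to the law of $((Y_s)_{s\ge0},\mathrm{id})$ under $\QQ[\,\cdot\mid Y_0>-c]$. Here the second coordinate carries the locally uniform topology.

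Use Skorokhod's representation to realize this as almost sure convergence $(Y^n,A^n)\to(Y,\mathrm{id})$. On any compact interval, the inverses $T^n$ are eventually finite, continuous and strictly increasing, and they tend uniformly to $\mathrm{id}$. By the definition of the $J_1$ topology, $Y^n\circ T^n\to Y$ in $\overline\DD$. In particular, $Y^n_s$ and $Y^n_{T^n(s)}$ both tend to $Y_s$ for almost every $s$. Fatou's lemma applied to \eqref{eq:J} gives
\begin{equation}\label{eq:fatou}
 \liminf_{n\to\infty}\QQ_n[J_{t,u};Y_0>-c]\ge\QQ[J_{t,u};Y_0>-c],
\end{equation}
where the right side refers to $\alpha\equiv1$.

The process $Z^{n,c}$ is the maximum of a Poisson number of i.i.d.\ paths. We have shown that the Poisson parameter and the law of the paths converge. Finitely many $J_1$-convergent sequences converge jointly, as a vector-valued path, if no two of their limits have a common jump \cite[Proposition~VI.2.2]{JS}. Their maximum then converges as well. Independent L\'evy processes almost surely have no common jumps. The continuous mapping theorem therefore gives
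\begin{equation}\label{eq:trunc}
 Z^{n,c}\to\zeta^c\qquad\text{weakly in }\overline\DD.
\end{equation}

\smallskip\noindent\textbf{Step 2: the remaining particles.}
Fix $t>0$ and $u\in\RR$. By Lemma~\ref{lem:exc} and \eqref{M},
\[
 \QQ_n[J_{t,u}]\to2(t+1)e^{v-u}=\QQ[J_{t,u}].
\]
Subtracting \eqref{eq:fatou} and applying Lemma~\ref{lem:exc} again, we get
\[
 \limsup_{n\to\infty}\QQ_n\Big[Y_0\le-c,\ \sup_{[0,t]}X>u\Big]\le2\,\QQ[J_{t,u};Y_0\le-c].
\]
If $Z^{\alpha_n}$ and $Z^{n,c}$ differ somewhere on $[0,t]$, then either $\inf_{[0,t]}Z^{n,c}\le u$ or an omitted particle exceeds $u$ on $[0,t]$. The infimum over $[0,t]$ is continuous at paths without a jump at $t$. So \eqref{eq:trunc} yields
\[
 \limsup_{n\to\infty}\PP\big[Z^{\alpha_n}\not\equiv Z^{n,c}\text{ on }[0,t]\big]
 \le\PP\Big[\inf_{[0,t]}\zeta^c\le u\Big]+2\,\QQ[J_{t,u};Y_0\le-c].
\]
By Theorem~\ref{thm:stat}, almost surely $\zeta^c=\zeta_L$ on $[0,t]$ for all large $c$. Hence the right side tends to $0$ as first $c\to\infty$ and then $u\to-\infty$. Since $t$ is arbitrary, \eqref{eq:trunc} and the approximation theorem \cite[Theorem~3.2]{Bill} give $Z^{\alpha_n}\to\zeta_L$ weakly in $\overline\DD$. All these processes lie in $\DD$, so (ii) follows from \eqref{eq:super}.
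\end{proof}

\begin{proof}[\textbf{Proof of (iv)$\Rightarrow$(i)}]
Convergence at time $0$ gives \eqref{M}, so $\alpha_n(x)\dd x\to\mathrm dx$ vaguely. By Theorem~\ref{thm:clock} and Lemma~\ref{lem:marg}(iii), it suffices to show that the clocks of $(\alpha_n)$ converge.

With $\kappa$ from \eqref{eq:kappa}, let $\widetilde\PP$ be the Esscher transform of $\PP$, which has density $e^{L_t/2+\kappa t}$ on the past up to time $t$. Under $\widetilde\PP$, the process $L$ is again a L\'evy process. In this proof, $\sigma$ is an independent exponential time of rate $\kappa$.

\smallskip\noindent\textbf{Step 1: information in the bivariate laws.}
By \eqref{eq:void}, \eqref{eq:super} and inclusion--exclusion, (iv) gives
\[
 \QQ_n[X_0>x,\ X_t>y]\to\QQ[Y_0>x,\ Y_t>y]\qquad(x,y\in\RR).
\]
Also $\QQ_n[X_0>x]\to e^{-x}$. So for each $c$, the law of $(X_0,X_t)$ under $\QQ_n$ restricted to $\{X_0>-c\}$ converges weakly on $\RR\times[-\infty,\infty)$ to the corresponding law of $(Y_0,Y_t)$.

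Optional stopping gives $\EE[e^{X_t(x)-x}]\le1$. The variables $e^{(X_t-X_0)/2}$ are therefore uniformly integrable under these restricted measures. It follows that, for $\phi\in C_c(\RR)$,
\[
 \int\phi(x)\alpha_n(x)\,\EE\big[\exp(L_{T^n_x(t)}/2)\big]\dd x\to e^{-\kappa t}\int\phi(x)\dd x.
\]
Changing measure at the stopping time $T^n_x(t)$ gives
\[
 \EE\big[\exp(L_{T^n_x(t)}/2)\big]=\widetilde\EE\big[e^{-\kappa T^n_x(t)}\big]=\widetilde\PP[A^n_x(\sigma)>t].
\]
Both integrands vanish where $T^n_x(t)=\infty$. Now integrate against $e^{-t}\dd t$, using bounded convergence, and subtract from $\int\phi\,\alpha_n\to\int\phi$. We obtain
\begin{equation}\label{eq:laplace}
 \int\phi(x)\alpha_n(x)\,\widetilde\EE\big[e^{-A^n_x(\sigma)}\big]\dd x\to\frac{\kappa}{1+\kappa}\int\phi(x)\dd x.
\end{equation}

\smallskip\noindent\textbf{Step 2: removing the weight $\alpha_n$.}
Let $h\in C_c(\RR)$ be a probability density, and put
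\[
 H(y)=\int_0^\infty e^{-\kappa s}\,\widetilde\EE[h(y-L_s)]\dd s.
\]
This function is continuous and nonnegative, and its integral is $1/\kappa$. Almost everywhere,
\[
 1-e^{-A^n_x(\sigma)}=\int_0^\sigma\alpha_n(x+L_s)\exp\Big(-\int_s^\sigma\alpha_n(x+L_r)\dd r\Big)\dd s.
\]
The Markov property, the lack of memory of $\sigma$ and the substitution $y=x+L_s$ give
\[
 \int h(x)\,\widetilde\EE\big[1-e^{-A^n_x(\sigma)}\big]\dd x=\int H(y)\alpha_n(y)\,\widetilde\EE\big[e^{-A^n_y(\sigma)}\big]\dd y.
\]
Approximate $H$ from below by functions in $C_c(\RR)$. By \eqref{eq:laplace}, the lower limit of the right side is at least $1/(1+\kappa)=\widetilde\EE[1-e^{-\sigma}]$. Thus
\begin{equation}\label{eq:delta}
 \limsup_{n\to\infty}\widetilde\EE[\Delta_n]\le0,\qquad\text{where}\quad
 \Delta_n:=\int h(x)e^{-A^n_x(\sigma)}\dd x-e^{-\sigma}\in[-1,1].
\end{equation}

\smallskip\noindent\textbf{Step 3: strict convexity.}
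By vague convergence, $\int h(x)\alpha_n(x+z)\dd x\to1$ for each $z$, and these integrals are uniformly bounded for $z$ in a compact set. The path of $L$ is bounded on $[0,\sigma]$, so
\begin{equation}\label{eq:mean}
 \int h(x)A^n_x(\sigma)\dd x\to\sigma\qquad\widetilde\PP\text{-almost surely}.
\end{equation}
Put $d(a,s)=e^{-a}-e^{-s}+e^{-s}(a-s)\ge0$. Then
\[
 \Delta_n=\int h(x)\,d(A^n_x(\sigma),\sigma)\dd x-e^{-\sigma}\Big(\int h(x)A^n_x(\sigma)\dd x-\sigma\Big).
\]
By \eqref{eq:mean}, the negative part of $\Delta_n$ tends to $0$ almost surely, and hence in mean. Together with \eqref{eq:delta}, this gives $\widetilde\EE|\Delta_n|\to0$. So $\int h(x)\,d(A^n_x(\sigma),\sigma)\dd x\to0$ in $\widetilde\PP$-probability.

For all $s,\eps>0$ we have $\inf_{|a-s|\ge\eps}d(a,s)>0$. Therefore $A^n_x(\sigma)\to\sigma$ in $h(x)\dd x\otimes\widetilde\PP$-measure. As $h$ is arbitrary, Remark~\ref{rem:sub} shows that the clocks converge under $\widetilde\PP$. The measures $\PP$ and $\widetilde\PP$ are equivalent on each finite time interval, so the clocks also converge under $\PP$.
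\end{proof}

\begin{proof}[\textbf{Proof of (v)$\Rightarrow$(ii) and of the last assertion}]
It suffices to show that $a_n\to1$ and $c_n:=ne^{-b_n}\to1$.

\smallskip\noindent\textbf{Step 1: passing to the limit in Lemma~\ref{lem:flux}.}
Let $\rho=\QQ[\sup_{[0,1]}Y>0,\ -Y_1\in\cdot\,]$, a finite measure on $\RR$ without atoms. For $a>0$, put
\[
 G(a)=\int q(az)\,\rho(\mathrm dz)=\EE\big[\rho([S/a,\infty))\big].
\]
The function $G$ is bounded, continuous and nondecreasing. Lemma~\ref{lem:flux} with $\alpha\equiv1$ gives $G(1)=\Theta$, and in particular $\rho((0,\infty))>0$. Moreover, $q(z)>0$ for every $z>0$. Otherwise $L$ would exceed $z$ almost surely, and the strong Markov property would give $S=\infty$. Hence $G(a)>0$ for all $a>0$.

Fix $y\in\RR$, put $W^n=(X-b_n)/a_n$, and define on $(-\infty,\infty]$ the measure
\[
 \rho_n=n\,\QQ^\alpha\Big[\sup_{[0,1]}W^n>y,\ y-W^n_1\in\cdot\,\Big].
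\]
The map $w\mapsto(\sup_{[0,1]}w,w(1))$ is almost surely continuous at $\zeta_L$. Both coordinates of its value at $\zeta_L$ have shifted Gumbel laws, which are continuous. By (v), \eqref{eq:void} and inclusion--exclusion, the total mass of $\rho_n$ tends to $e^{-y}\rho(\RR)$, and
\[
 \rho_n([r,\infty])\to e^{-y}\rho([r,\infty))\qquad(r\in\RR).
\]
These functions of $r$ are monotone, and the limit is continuous and vanishes at $+\infty$. As the total masses converge too, the convergence is uniform in $r$. Lemma~\ref{lem:flux} at the level $b_n+a_ny$ says that $\EE[\rho_n([S/a_n,\infty])]=\Theta c_ne^{-a_ny}$. Therefore
\begin{equation}\label{eq:rigid}
 \Theta\,c_n\,e^{(1-a_n)y}=G(a_n)+o(1)\qquad\text{for every }y\in\RR.
\end{equation}

\smallskip\noindent\textbf{Step 2: identifying the constants.}
Taking $y=0$ shows that $(c_n)$ is bounded. Along a subsequence on which $a_n$ is bounded away from $0$, so is $G(a_n)$. Comparing $y=0$ with $y=1$ then gives $a_n\to1$ along that subsequence. So the only possible limit points of $(a_n)$ in $[0,\infty]$ are $0$ and $1$.

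The convergence of types theorem, applied to $M_n(0)$, gives $a_{n+1}/a_n\to1$ and $(b_{2n}-b_n)/a_n\to\log2$. By the first relation, either $a_n\to0$ or $a_n\to1$. If $a_n\to0$, the second relation gives $b_{2^k}=o(k)$, so that $c_{2^k}\to\infty$, a contradiction. Hence $a_n\to1$, and \eqref{eq:rigid} gives $c_n\to G(1)/\Theta=1$.
\end{proof}

We now compare \eqref{E} with \eqref{M} and with the condition
\begin{equation}\tag{S}\label{S}
 \lim_{u\to\infty}\int_u^{u+1}|\alpha(x)-1|\dd x=0.
\end{equation}
For every $L$ we have \eqref{S}$\Rightarrow$\eqref{E}$\Rightarrow$\eqref{M}. The following result says exactly when these implications can be reversed.

\begin{corollary}[Explicit criteria]\label{cor}
Let $L$ satisfy Assumption~\ref{asu}.
\begin{enumerate}
\item Conditions \eqref{E} and \eqref{S} are equivalent for all admissible $\alpha$ if and only if $L$ is a compound Poisson process without drift.
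\item Conditions \eqref{E} and \eqref{M} are equivalent for all bounded admissible $\alpha$ if and only if $|\psi(\xi)|\to\infty$ as $|\xi|\to\infty$.
\item Conditions \eqref{E} and \eqref{M} are equivalent for all admissible $\alpha$ if and only if
\begin{equation}\label{eq:kesten}
 \int_\RR\Re\frac1{1+\psi(\xi)}\dd\xi<\infty.
\end{equation}
\end{enumerate}
\end{corollary}

\begin{remark}
By the Kesten--Bretagnolle theorem \cite[Theorem~II.16]{Bertoin}, \eqref{eq:kesten} fails exactly when points are essentially polar, that is, when almost every point is hit by $L$ with probability zero. Condition \eqref{eq:kesten} holds whenever $L$ has a Brownian component. For example, $\alpha(x)=1+\frac12\sin(x^2)$ gives a process in the MDA of $\zeta_L$ for every such $L$, but for no compound Poisson process.
\end{remark}

\begin{proof}
Write $f_u=(\alpha(u+\cdot)-1)\ind_{[0,1]}$. Recall that $\psi$ is bounded if and only if $L$ is compound Poisson \cite[Corollary~I.3]{Bertoin}.

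\smallskip\noindent\textbf{Sufficiency.}
If $\psi$ is bounded, then $\Re(1+\psi)^{-1}$ is bounded away from $0$, so $\|h\|_2\le C\En(h)^{1/2}$. Every decomposition $f_u=g+h$ satisfies $\|f_u\|_1\le\|g\|_1+\|h\|_2$. Hence \eqref{E} implies \eqref{S}.

Under \eqref{M}, Lemma~\ref{lem:marg}(i) shows that $\widehat f_u\to0$ pointwise and boundedly. If \eqref{eq:kesten} holds, dominated convergence gives $\En(f_u)\to0$. If instead $\alpha$ is bounded and $|\psi|\to\infty$, the same conclusion follows by letting $u\to\infty$ and then $N\to\infty$ in
\[
 \En(f_u)\le\frac1\pi\int_{-N}^N|\widehat f_u(\xi)|^2\dd\xi+2\|f_u\|_2^2\sup_{|\xi|>N}\frac1{|1+\psi(\xi)|}.
\]

\smallskip\noindent\textbf{Necessity in (i) and (ii).}
Given $\xi_k\to\infty$, put $\alpha(x)=1+\frac12\cos(\xi_kx)$ on $[k,k+1)$ for $k\ge1$, and $\alpha=1$ on $(-\infty,1)$. This function is bounded and admissible. It satisfies \eqref{M} but not \eqref{S}.

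If $\psi$ is unbounded, choose $\xi_k$ with $|\psi(\xi_k)|\to\infty$. The function $(\alpha-1)\ind_{[u,u+1]}$ is a sum of at most four terms $\frac14e^{\pm i\xi_kx}\ind_K(x)$, where $|k-u|\le1$ and $K$ is an interval of length at most one. The energy of each term is at most
\[
 \int\frac{\min(1,4/\eta^2)}{|1+\psi(\eta\pm\xi_k)|}\dd\eta.
\]
This tends to $0$ by subadditivity of $|\psi|^{1/2}$ and dominated convergence. So \eqref{E} holds although \eqref{S} fails.

If $|\psi|$ does not tend to infinity, choose $\xi_k$ with $|\psi(\xi_k)|$ bounded. Since $|\widehat f_k(\xi_k)|\to1/4$, Lemma~\ref{lem:energy}(ii) shows that \eqref{E} fails although \eqref{M} holds.

\smallskip\noindent\textbf{Necessity in (iii).}
Suppose that \eqref{eq:kesten} fails. By the Kesten--Bretagnolle theorem and Fubini's theorem, $\{L_s:s\le1\}$ is almost surely a Lebesgue null set. Its closure $\mathcal R$ adds only countably many left limits, so $\mathcal R$ is a compact null set. We can therefore choose $\delta_k\in(0,1/k)$ such that $k\,\mathrm{Leb}([0,\delta_k]-\mathcal R)\to0$ in probability. Put
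\[
 F_k=\bigcup_{j=0}^{k-1}\Big[k+\frac jk,\ k+\frac jk+\delta_k\Big],\qquad
 \alpha=\frac12+\frac12\sum_{k\ge1}\frac{\ind_{F_k}}{k\delta_k}.
\]
By Lemma~\ref{lem:marg}(i), $\alpha$ satisfies \eqref{M}, and it is admissible.

For $x\in[0,1]$ and $n\in\NN$, we have $A_{n+x}(1)=1/2$ unless $n+x\in F_k-\mathcal R$ for some $k$ with $|k-n|\le2+\sup_{s\le1}|L_s|$. The Lebesgue measure of these exceptional $x$ tends to $0$ in probability. So the clocks of $\alpha(n+\cdot)$ do not converge, and \eqref{E} fails by Theorem~\ref{thm:clock}.
\end{proof}

Finally, we show that convergence in $\DD$ cannot be replaced by f.d.d.\ convergence in Theorem~\ref{thm:main}(v).

\begin{example}[A different centering]\label{ex}
Let $L$ jump by $+1$ at rate $1$ and by $-1$ at rate $e$, so that Assumption~\ref{asu} holds. For $k\ge1$, let $B_k$ be the set of $y\in[0,1)$ whose binary digit in position $\lfloor\sqrt k+y\rfloor$ equals $1$. Then $\ind_{B_k}(y)\dd y\to\frac12\dd y$ weakly on $[0,1]$, and $\mathrm{Leb}(B_k\triangle B_{k+1})\le\sqrt{k+1}-\sqrt k$. Put $\alpha=1$ on $(-\infty,1)$ and
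\[
 \alpha(k+y)=\begin{cases}1,&y\in B_k,\\ 1/k,&y\in[0,1)\setminus B_k.\end{cases}
\]
This function is admissible, and $\overline\mu(u)\sim e^{-u}/2$. So \eqref{M} fails, and by Theorem~\ref{thm:main} no affine normalization of $M_n$ converges to $\zeta_L$ in $\DD$.

However, for fixed $N$, a point $x$ drawn from $\mu(\,\cdot\mid(u,\infty))$ satisfies $\alpha(x+j)=1$ for all integers $|j|\le N$ with probability tending to one as $u\to\infty$. Hence $\QQ^\alpha[X=Y\text{ on }[0,t]\mid Y_0>u]\to1$ for every $t$. With $b_n=\log(n/2)$, it follows that
\[
 n\,\QQ^\alpha[X_{t_j}>b_n+x_j\text{ for all }j\le m]\to\QQ[Y_{t_j}>x_j\text{ for all }j\le m]
\]
whenever $0=t_1<\dots<t_m$. Lemma~\ref{lem:inv} and the Markov property remove the restriction $t_1=0$. By inclusion--exclusion and \eqref{eq:void}, $M_n-\log(n/2)\to\zeta_L$ in f.d.d.
\end{example}

\end{document}
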